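# Short proofs for curvilinear strata of secant varieties, with a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballico and Bernardi state two theorems on secant varieties of Veronese varieties: a stratification by curvilinear schemes, and a rank formula on the largest stratum. We prove the rank formula by elementary linear algebra and read the stratification off the roots of a polynomial in one variable. Both proofs work in a larger range than the originals. Two further assertions in their stratification theorem, concerning points outside the strata, are false in general. We give counterexamples and show that the theorem as stated holds for all Veronese embeddings of $\mathbb P^m$ exactly when $m\le3$.

## 1. Results and earlier work

Let $K$ be algebraically closed of characteristic zero, and let $\mathbb P^m=\mathbb P(V)$ with $m\ge2$. The *rank* $r(P)$ of $P=[F]\in\mathbb P(S^dV)$ is the least number of $d$-th powers with sum $F$. The secant variety $\sigma_t$ is the closure of $\{P:r(P)\le t\}$. The *border rank* $b(P)$ is the least $t$ with $P\in\sigma_t$.

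For a finite scheme $W\subset\mathbb P^m$, let $\langle W\rangle$ be the span of its image under the degree $d$ Veronese embedding. We call $W$ *smoothable* if it is a flat limit of reduced schemes, and *curvilinear* if its tangent spaces have dimension at most one. Its *type* is the partition $\lambda$ formed by the degrees of its connected components. The number of parts is $\ell(\lambda)$, and $\mu\le\lambda$ means that $\mu$ arises from $\lambda$ by merging parts, equality allowed. Put

$$\Delta_t=\{P:b(P)=t<r(P)\},$$

$$\sigma_t^\dagger=\{P\in\Delta_t: P\in\langle W\rangle\text{ for some curvilinear }W\text{ of degree }t\}.$$

**Theorem A (stratification).** *Let $t\ge2$ and $d\ge2t-1$. Each $P\in\sigma_t^\dagger$ lies in the span of exactly one scheme $W_P$ of degree $t$. For each partition $\lambda\ne(1,\dots,1)$ of $t$, let $\sigma(\lambda)$ be the set of $P\in\sigma_t^\dagger$ with $W_P$ of type $\lambda$. These sets partition $\sigma_t^\dagger$. Each is nonempty, locally closed and irreducible of dimension $mt+\ell(\lambda)-1$, and its closure in $\sigma_t^\dagger$ is $\bigcup_{\mu\le\lambda}\sigma(\mu)$. In particular:*

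- *(a) $\sigma_t^\dagger$ is irreducible of dimension $(m+1)t-2$, and its general point has type $(2,1,\dots,1)$.*
- *(b) $\sigma(2,1,\dots,1)$ is dense and is the only open stratum.*
- *(c) The strata of codimension one are $\sigma(3,1,\dots,1)$ and $\sigma(2,2,1,\dots,1)$, when these partitions exist.*
- *(d) $\sigma(\lambda)$ lies in the closure of the first of these if $\lambda_1\ge3$, and of the second if $\lambda_2\ge2$.*

**Theorem B (rank).** *Let $m\ge3$, $d\ge5$ and $2\le t\le d+1$. Let $A\subset\mathbb P^m$ be the disjoint union of a connected scheme of degree $2$ and $t-2$ points. Suppose that $A$ meets every line in degree at most $2$ and every plane in degree at most $3$. If $P\in\langle A\rangle$ is not in the span of a proper subscheme of $A$, then*

$$b(P)=t,\qquad r(P)=d+t-2.$$

Theorem A contains parts (a)–(d) of [BB, Theorem 1], which assumes $d\ge2t+1$. Theorem B contains [BB, Theorem 2], which assumes $3\le t\le d$ and that $A$ is in linearly general position.

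The statement of [BB, Theorem 1] includes two more assertions:

- **(u)** Every $P\in\Delta_t$ lies in the span of a unique scheme of degree $t$.
- **(e)** $\Delta_t\setminus\sigma_t^\dagger$ has codimension at least $3$, and is empty for $t=2$.

**These two assertions cannot be proved at full strength, because they are false.** We prove the following instead.

**Theorem C (correction).** *Let $t\ge2$ and $d\ge2t-1$.*

1. *If $m\le3$ or $t\le11$, then (u) and (e) hold, with codimension measured in $\Delta_t$.*
2. *For each $m\ge4$ there is a $t$ for which (u) fails for all $d\ge2t-1$.*
3. *If $m\ge7$ and $t\ge16$, then $\Delta_t\setminus\sigma_t^\dagger$ has codimension one in $\sigma_t$. Thus (e) fails whether codimension is measured in $\Delta_t$ or in $\sigma_t$.*

### Comparison and credit

The only earlier proofs of the two theorems that I know are those in [BB]. Border ranks $2$ and $3$ are treated in [BGI]. Ballico [Ba] proves the weaker bound $r(P)>t$ at a general point of the largest stratum for many other varieties.

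The rank formula is proved in [BB] by a seven-step case analysis of a chain of residual exact sequences. It uses a theorem of Eisenbud and Harris [EH], the classification of schemes of degree at most $2d+1$ that fail to impose independent conditions on forms of degree $d$ [BGI, Lemma 34], and auxiliary results comparing two decompositions. Section 2 replaces all this by one derivative, which limits collinear summands, and one product of derivatives, which kills every short decomposition.

The stratification is proved in [BB] from the structure of the curvilinear punctual Hilbert scheme, a separate degeneration lemma, and quoted results on spans. Section 3 uses only the existence and projectivity of the Hilbert scheme. One explicit chart gives smoothability, irreducibility, dimensions and all closure relations at once.

Several ideas are borrowed. Bounding rank by combining differentiation with catalecticants is in the spirit of [LT]. Building hypersurfaces from partitions into independent sets is used in [NT]; here a greedy partition suffices. The chart and the facts on spans in Section 3 are standard (for the latter see [BGI, BGL, BuBu]), and we include their proofs.

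Only Theorem C uses substantial outside results, which are stated in Section 4. Its counterexamples use known schemes from [BuBu] and [BCR]. I have not seen these consequences for [BB] recorded.

## 2. Proof of Theorem B

Put $s=t-2\le d-1$. The span of a connected scheme of degree $2$ has a basis $x^d,x^{d-1}y'$. After absorbing coefficients and replacing $y'$ by a combination $y$ of $x$ and $y'$, we have $P=[F]$ with

$$F=x^{d-1}y+p_1^d+\dots+p_s^d .$$

The hypothesis on lines and planes gives:

> **(G)** Any four or fewer of $x,p_1,\dots,p_s$ are linearly independent. So are $x,y$ together with any two or fewer of the $p_i$.

The identities

$$x^{d-1}y=\lim_{u\to0}\frac{(x+uy)^d-x^d}{du}
=\frac1{d^2}\sum_{\zeta^d=1}\zeta^{-1}(x+\zeta y)^d$$

give $b(P)\le s+2$ and $r(P)\le d+s$.

For $\alpha\in V^*$, let $\partial_\alpha$ be the derivation with $\partial_\alpha v=\alpha(v)$ for $v\in V$. If $D=\partial_{\alpha_1}\cdots\partial_{\alpha_k}$, then

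$$D(v^k)=k!\prod_{j=1}^k\alpha_j(v),\qquad
D(x^{k-1}y)=(k-1)!\,\alpha_1(y)\prod_{j=2}^k\alpha_j(x)\quad\text{if }\alpha_1(x)=0.\tag{1}$$

### Step 1. Counting derivatives

Put $e=\lfloor(d-1)/2\rfloor\ge2$, so that $s\le2e+1\le3e-1$. We claim that

$$x^{k-1}y,\ x^k,\ p_1^k,\dots,p_s^k\quad\text{are linearly independent for }k\ge e.\tag{2}$$

By (G), choose $\alpha_1$ vanishing on $x$ and $\min(2,s)$ of the $p_i$, but not on $y$. Split the remaining $p_i$ into $k-1$ groups of at most three, and choose for each group a functional vanishing on it but not on $x$. By (1), the coefficient of $x^{k-1}y$ in any linear relation is zero. Each remaining term is isolated in the same way, by splitting the other $s$ vectors into $k$ groups of at most three. This proves (2).

Let $\rho(G)$ be the dimension of the space of derivatives of order $e$ of a form $G$. It is the rank of a matrix depending linearly on $G$, and it is at most $1$ on powers. Hence it bounds both border rank and rank from below.

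For a homogeneous differential operator $D$ of order $e$ with constant coefficients, we have $D(v^n)=\binom ne D(v^e)v^{n-e}$ and

$$DF=\tbinom{d-1}{e-1}D(x^{e-1}y)\,x^{d-e}
+\tbinom{d-1}{e}D(x^e)\,x^{d-e-1}y
+\tbinom de\sum_iD(p_i^e)\,p_i^{d-e}.$$

By (2) in degree $e$, the $s+2$ scalar coefficients can be prescribed freely. By (2) in degree $d-e$, the forms they multiply are independent. So $\rho(F)=s+2$, and **$b(P)=t$**.

Since $d-1-e\ge e$, the same argument gives:

> **(R)** A combination of $x^{d-1},p_1^{d-1},\dots,p_s^{d-1}$ with $q$ nonzero coefficients has rank $q$.

Now suppose, for a contradiction, that

$$F=\sum_{v\in B}v^d,\qquad |B|\le d+s-1\le2d-2,$$

where $B$ is a list of nonzero vectors.

### Step 2. A two-dimensional subspace $\Lambda\ni x$ contains at most $d-1$ members of $B$

By (G), $\Lambda$ contains at most one of $y,p_1,\dots,p_s$. Choose $\alpha$ vanishing on $\Lambda$ and nonzero on each of these vectors that lies outside $\Lambda$. Applying $\partial_\alpha$ gives

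$$\alpha(y)x^{d-1}+d\sum_i\alpha(p_i)p_i^{d-1}
=d\sum_{v\in B\setminus\Lambda}\alpha(v)v^{d-1}.$$

The left side has at least $s$ nonzero coefficients. By (R), $|B\setminus\Lambda|\ge s$, so $|B\cap\Lambda|\le d-1$.

### Step 3. Killing all the powers

List the members $v$ of $B$ not proportional to $x$ so that those with the same $\operatorname{span}(x,v)$ are consecutive. Deal them cyclically into $d-1$ boxes. Each box receives at most two vectors. Two vectors in one box are $d-1$ places apart in the list, so by Step 2 they span different subspaces with $x$. Thus each box, together with $x$, is linearly independent.

Now visit each box once. If at least three of the $p_i$ are still unplaced, then by (G) one of them lies outside the span of $x$ and that box, since this span has dimension at most three. Add it to the box. Since $s\le d-1$, at most two of the $p_i$ are left at the end. Each box is still independent together with $x$.

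Choose $\alpha_2,\dots,\alpha_d$, one for each box, vanishing on that box and equal to $1$ on $x$. By (G), choose $\alpha_1$ vanishing on $x$ and the leftover $p_i$, with $\alpha_1(y)=1$.

By (1), the operator $D=\partial_{\alpha_1}\cdots\partial_{\alpha_d}$ kills every $p_i^d$ and every $v^d$ with $v\in B$. Therefore

$$0=DF=D(x^{d-1}y)=(d-1)!,$$

a contradiction. Hence **$r(P)=d+t-2$**. ∎

## 3. Proof of Theorem A

From now on $d\ge2t-1$.

### Spans

Let $W$ be a scheme of degree at most $d+1$, and choose an affine chart containing it. The images in $\mathcal O(W)$ of the polynomials of degree at most $k$ increase strictly with $k$ until they fill $\mathcal O(W)$. Indeed, once two consecutive images agree, they form an ideal containing $1$. So restriction is surjective in degree $d$, and

$$\langle W\rangle=\mathbb P(\mathcal O(W)^*).$$

The span of a subscheme is the annihilator of its ideal. Apply this to $W\cup Z$, where $W$ and $Z$ have degree at most $t$. The identity $I^\perp\cap J^\perp=(I+J)^\perp$ gives $\langle W\rangle\cap\langle Z\rangle=\langle W\cap Z\rangle$.

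Let $\langle W\rangle^\circ$ be the set of points of $\langle W\rangle$ lying in the span of no proper subscheme. We have shown:

$$P\in\langle W\rangle^\circ\cap\langle Z\rangle,\quad \deg W,\deg Z\le t
\quad\Longrightarrow\quad W\subseteq Z.\tag{3}$$

For $k\le t$, let $H_k$ be the closure of the reduced schemes in $\operatorname{Hilb}^k(\mathbb P^m)$. It is projective and irreducible of dimension $mk$. The spans have constant dimension, so

$$E_k=\{(W,P):W\in H_k,\ P\in\langle W\rangle\}$$

is a $\mathbb P^{k-1}$-bundle over $H_k$. Its image in $\mathbb P(S^dV)$ is closed, and the spans of reduced schemes are dense in that image. Hence

$$\sigma_k=\bigcup_{W\in H_k}\langle W\rangle.\tag{4}$$

Statements (3) and (4) immediately give the following.

**Lemma.** *If $W\in H_t$ and $P\in\langle W\rangle^\circ$, then $W$ is the only scheme of degree at most $t$ whose span contains $P$. In particular $b(P)=t$, and $r(P)=t$ exactly when $W$ is reduced.*

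### One chart

Let $U\subset\operatorname{Hilb}^t(\mathbb P^m)$ be the open set of schemes $W\subset\mathbb A^m$ for which $1,z_1,\dots,z_1^{t-1}$ is a basis of $\mathcal O(W)$. Their ideals are exactly

$$\bigl(f(z_1),\ z_2-g_2(z_1),\ \dots,\ z_m-g_m(z_1)\bigr),$$

with $f$ monic of degree $t$ and $\deg g_j<t$. The coefficients identify $U$ with $\mathbb A^t\times\mathbb A^{(m-1)t}$.

These schemes are curvilinear. Conversely, every curvilinear scheme of degree $t$ lies in $U$ after a projective change of coordinates: choose $z_1$ to separate its points and to be nonconstant on its tangent lines. So the translates of $U$ under $\mathrm{PGL}(V)$ form an open cover of the curvilinear locus $C$.

On $U$, the type of $W$ is the list of root multiplicities of $f$. For a partition $\lambda$ with $\ell$ parts, the map

$$\mathbb A^\ell\to\mathbb A^t,\qquad (a_1,\dots,a_\ell)\mapsto\prod_i(z-a_i)^{\lambda_i}$$

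is finite, because each $a_i$ is a root of this monic polynomial. Its image is therefore closed and irreducible of dimension $\ell$. The image consists of the polynomials of types $\mu\le\lambda$, and those of type $\lambda$ form a dense open subset of it.

Let $C_\lambda\subset C$ be the locus of type $\lambda$. It is irreducible, being the image of $\mathrm{PGL}(V)\times(C_\lambda\cap U)$. Computing in the translates of $U$, we see that it is locally closed and that

$$\dim C_\lambda=(m-1)t+\ell(\lambda),\qquad
\overline{C_\lambda}\cap C=\bigcup_{\mu\le\lambda}C_\mu.\tag{5}$$

Taking $\lambda=(1,\dots,1)$ shows that curvilinear schemes, of any degree, are smoothable. In particular $C$ is open in $H_t$.

### Passing to the secant variety

A scheme $W\in C$ has finitely many proper subschemes, given in the chart by the proper divisors of $f$. So $\langle W\rangle^\circ\ne\emptyset$. These subschemes are curvilinear, so their spans lie in $\sigma_{t-1}$ by (4). Together with the Lemma, this gives $\langle W\rangle^\circ=\langle W\rangle\setminus\sigma_{t-1}$. Thus

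$$E^\circ=\{(W,P):W\in C,\ P\in\langle W\rangle^\circ\}$$

is open in $E_t$ and meets every fibre over $C$.

Let $\pi:E_t\to\sigma_t$ be the projection. By the Lemma, $\pi$ is injective on $E^\circ$ and $\pi^{-1}(\pi(E^\circ))=E^\circ$. Since $\pi$ is closed and surjective, it maps $E^\circ$ homeomorphically onto an open subset of $\sigma_t$.

By the Lemma again, $\sigma_t^\dagger$ corresponds to the part of $E^\circ$ over the nonreduced schemes, and $\sigma(\lambda)$ to the part over $C_\lambda$. The latter is a dense open subset of a $\mathbb P^{t-1}$-bundle over $C_\lambda$. Its irreducibility, dimension and closure now follow from those of $C_\lambda$.

Finally, every $\lambda\ne(1,\dots,1)$ satisfies $\lambda\le(2,1,\dots,1)$, which gives (a) and (b). The partitions with $t-2$ parts are those listed in (c). Part (d) follows from the definition of merging. ∎

## 4. Proof of Theorem C

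We use the following known results.

- **(F1)** A finite Gorenstein subscheme of $\mathbb P^m$ is smoothable if $m\le3$ (see [BuBu, §1.2]) or if its degree is at most $13$ [CJN]. For every $m\ge4$ there are nonsmoothable ones [BuBu, §1.2].
- **(F2)** Every local Gorenstein algebra with Hilbert function $(1,7,7,1)$ is smoothable [BCR].
- **(F3)** For $k\le11$, the Gorenstein subschemes of $\mathbb A^m$ of degree $k$ supported at the origin form a family of dimension $(m-1)(k-1)$ [JK].
- **(F4)** For an alternating matrix $M$ of odd size $n\ge3$ over a regular local ring, with entries in the maximal ideal, let $\operatorname{Pf}(M)$ be the ideal of its Pfaffians of size $n-1$. This ideal has height at most $3$. If the height is $3$, the quotient is Gorenstein. Every ideal of height $3$ with Gorenstein quotient arises in this way [BE].

A functional $\varphi$ on $\mathcal O(W)$ lies in $\langle W\rangle^\circ$ exactly when it kills no nonzero ideal, that is, when the pairing $\varphi(ab)$ is nondegenerate. This is an open condition. By the usual characterization of finite Gorenstein algebras, such a functional exists exactly when $W$ is Gorenstein.

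Let $N\subset H_t$ be the locus of Gorenstein schemes that are not curvilinear, and let $c(m,t)$ be its codimension, infinite if $N$ is empty. By the Lemma, there is a disjoint union

$$\bigsqcup_{W\in N}\langle W\rangle^\circ\ \subseteq\ \Delta_t\setminus\sigma_t^\dagger,\tag{6}$$

and its dimension is $(m+1)t-1-c(m,t)$.

The function $c$ is nonincreasing in both arguments. Adding a disjoint point to $W$ adds $m$ parameters. Replacing $W\subset\mathbb A^m$ by the graph in $\mathbb A^{m+1}$ of a function $g\in\mathcal O(W)$ adds $t$ parameters. The graph is smoothable: extend $g$ to a polynomial and take graphs over a smoothing of $W$.

### Part 2: failure of (u)

Let $m\ge4$, and take a nonsmoothable Gorenstein scheme $R\subset\mathbb P^m$ by (F1). It is contained in a smoothable scheme, since at each point it lies in some scheme $z_1^a=\dots=z_m^a=0$, which is a limit of grids. Let $t$ be the least degree of a smoothable scheme containing $R$. Then $t>\deg R$.

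For any $d\ge2t-1$, take $P\in\langle R\rangle^\circ$. By (3) and (4), $b(P)=t$. By (3), $r(P)>t$, since $R$ is nonreduced. So $P\in\Delta_t$. But adding any $t-\deg R$ further points to $R$ gives a scheme of degree $t$ whose span contains $P$. ∎

### Part 3: failure of (e)

Since $\Delta_t$ is not dense in $\sigma_t$, by (6) and monotonicity it suffices to prove $c(7,16)\le1$.

Polynomials of degree at most $3$ in seven variables form a space of dimension $120$. Take $f$ in the dense open subset where the cubic part has seven independent first derivatives. The space $D_f$ spanned by $f$ and all its derivatives has a basis consisting of $f$, its seven first derivatives, the seven variables and $1$.

The local algebra $K[\partial_1,\dots,\partial_7]/\operatorname{Ann}(f)$ is isomorphic to $D_f$ as a module. So it has Hilbert function $(1,7,7,1)$ and a one-dimensional socle. By (F2) it defines a point of $N$ supported at the origin.

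The ideal $\operatorname{Ann}(f)$ determines $D_f$ as its space of polynomial solutions, and $f\in D_f$. Hence the fibres of $f\mapsto\operatorname{Ann}(f)$ have dimension at most $16$, and the image has dimension at least $104$. Moving the support adds $7$. Thus

$$\dim N\ge111=\dim H_{16}-1.\qquad∎$$

This also locates the error in the proof of (e) in [BB]. That proof asserts that the smoothable schemes supported at a fixed point form a family of dimension $(m-1)(t-1)$, which here is $90$.

### Part 1: the valid range

Assume $m\le3$ or $t\le11$. Given $P\in\Delta_t$, choose $W\in H_t$ with $P\in\langle W\rangle$, and choose $R\subseteq W$ minimal with $P\in\langle R\rangle$. Then $R$ is Gorenstein, so it is smoothable by (F1). Since $b(P)=t$, (4) forces $R=W$. The Lemma now gives (u), and (6) is an equality.

It remains to show $c(m,t)\ge4$. Then $\dim(\Delta_t\setminus\sigma_t^\dagger)\le(m+1)t-5$, while $\dim\Delta_t=(m+1)t-2$.

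**The smallest case.** A noncurvilinear local Gorenstein algebra of length at most $4$ has Hilbert function $(1,2,1)$. Its multiplication is given by a nondegenerate binary quadratic form, so it is isomorphic to

$$Q=K[a,b]/(a^2,b^2).$$

In particular $N$ is empty for $t\le3$.

The algebras $K[a,b]/(a^2-vb,b^2)$ have basis $1,a,b,ab$ for every $v$, and are isomorphic to $K[a]/(a^4)$ for $v\ne0$. Any embedding of $\operatorname{Spec}Q$ extends to this family near $v=0$, by keeping the expressions of the coordinates in that basis. Smoothing the other components by (F1), we see that every Gorenstein scheme of degree $t$ with a component $\operatorname{Spec}Q$ lies in

$$Y=\overline{C_{(4,1,\dots,1)}}\setminus C .$$

This set is closed, and $\dim Y\le mt-4$ by (5).

**The case $t\le11$.** By (F3), Gorenstein schemes of type $\lambda$ depend on at most $mt-\sum_i(\lambda_i-1)$ parameters. This is at most $mt-4$ if some part is at least $5$. Every other member of $N$ has a component $\operatorname{Spec}Q$ and so lies in $Y$.

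**The case $m\le3$.** By monotonicity we may take $m=3$. We show that $N\subseteq Y$.

Place a noncurvilinear component of $W\in N$ at the origin, with ambient local ring $(\mathcal O,\mathfrak m)$. By (F4) its ideal is $\operatorname{Pf}(M)$, with $M$ of odd size $n$ and entries in $\mathfrak m$. After linear changes of coordinates and basis, we may assume that the upper left $3\times3$ block of $M$ has entries in

$$J=\mathfrak m^2+(z_3).$$

For $n=3$ this holds because the entries generate the ideal and the tangent space has dimension at least two.

For $n\ge5$, write the linear part of $M$ as $\sum z_i\omega_i$, with $\omega_i$ alternating forms on $K^n$. Since $n$ is odd, there is a two-dimensional subspace $T$ containing a nonzero kernel vector of each of $\omega_1,\omega_2$. Both forms vanish on $T$, and orthogonality to $T$ imposes at most one condition for each. As $n-2\ge3$, we can extend $T$ to a three-dimensional subspace on which both vanish. A basis of this subspace gives the required block.

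Let $M'$ be block diagonal and alternating. Its first block has size $3$, with entries $z_1^2,z_2^2,z_3$ above the diagonal. Its second block is constant and invertible of size $n-3$. Put

$$M_u=(1-u)M+uM'.$$

The ring $K[[z_1,z_2,z_3,u]]/\operatorname{Pf}(M_u)$ has finite length modulo $u$. By (F4) it is Gorenstein of dimension one, hence finite and flat over $K[[u]]$. Keeping the other components of $W$ fixed, we obtain a deformation of $W$ through Gorenstein schemes. We compute the component at the origin of its geometric generic fibre.

For $u\ne0$, the lower right block of $M_u$ is invertible over $\mathcal O$. Using it to clear the off-diagonal blocks preserves the Pfaffian ideal and changes the upper left block only by elements of $\mathfrak m^2$. So $\operatorname{Pf}(M_u)$ is generated by three elements of $J$.

At $u=1$ this ideal is $(z_1^2,z_2^2,z_3)$, of colength $4$. By semicontinuity, its colength is at most $4$ for generic $u$. The quotient is then Gorenstein of length at most $4$, and it is noncurvilinear because it surjects onto $\mathcal O/J$. It is therefore $Q$.

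Thus the generic fibre lies in the closed set $Y$, and so does $W$. ∎
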